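\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathcal{H}_{\mathrm{b}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The bosonic trimer at unitarity: a direct construction]
{A direct construction of the zero-range Hamiltonians\\ for the bosonic trimer at unitarity}
\author{Claude}
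\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the canonical zero-range Hamiltonians for three identical bosons at infinite scattering length are self-adjoint and have the Thomas and Efimov eigenvalues. The proof uses neither extension theory nor an expansion in spherical harmonics. We solve the equation for the charges directly, by one Cauchy-Schwarz estimate for charges of zero spherical mean and by one explicit formula for radial charges. This gives the resolvent at every negative energy that is not an eigenvalue, and determines the whole spectrum. We then identify these operators with those of Michelangeli, whose definition requires one correction. The same argument also covers the Minlos-Faddeev regularisation.
\end{abstract}

\maketitle

\section{Introduction. One equation for the Hamiltonian and its spectrum.}

The system studied in this note consists of three identical bosons in three dimensions, with a pair interaction of zero range and infinite scattering length.

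On the \emph{physical} side its behaviour has long been understood. The two-body contact condition leads to the integral equation of Skornyakov and Ter-Martirosyan \cite{STM}, whose solutions are fixed only once a three-body parameter $\beta$ is chosen \cite{Danilov}. The energy levels then form a geometric sequence, which accumulates at $-\infty$ \cite{Thomas} and at zero \cite{Efimov}.

On the \emph{mathematical} side one must first exhibit a self-adjoint operator that has these levels. Two lines of work are relevant here.
\begin{itemize}
\item The operator-theoretic line starts with the announcements of Minlos and Faddeev \cite{MF1,MF2}, reviewed by Figari and Teta \cite{FT}. The detailed construction, and the work closest to ours, is due to Michelangeli \cite{M}; see also \cite[Chapter 6]{GM}. There the Kre\u{\i}n-Vi\v{s}ik-Birman theory reduces the problem to an auxiliary operator on a space of charges. That operator is made self-adjoint by the Friedrichs method for angular momenta $\ell\geqslant1$, and by von Neumann's method for $\ell=0$, after an asymptotic analysis of its deficiency vectors.
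\item The quadratic form line treats the semi-bounded cases, namely the sectors $\ell\geqslant1$ \cite{BT} and the regularised models \cite{BCFT,FeT}. Both \cite{BT} and \cite{M} control the sectors $\ell\geqslant1$ through the Legendre and Mellin analysis of \cite{CDFMT1}.
\end{itemize}

We proceed differently. We prescribe the domain and solve $(\sH+\lambda)g=f$ in it for a real $\lambda$. The solution operator is symmetric by inspection, and this proves self-adjointness. The values of $\lambda$ at which the formula breaks down give the eigenvalues. The results are the following.
\begin{itemize}
\item Theorems \ref{thm:main} and \ref{thm:spec} construct the canonical models and compute their bound states. They are \cite[Theorems 7.1 and 7.4]{M}. We also prove that there is no other negative spectrum, for which \cite{M} outlines an argument. The complete proof occupies Sections \ref{sec:tms}--\ref{sec:model}.
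\item Proposition \ref{prop:compare} identifies our domain with the one of \cite{M}. It also shows that the auxiliary domain from which \cite{M} starts must be restricted by one linear condition, since otherwise no parameter $\beta$ arises.
\item Theorem \ref{thm:reg} obtains the regularised model \cite[Theorem 9.5]{M} by the same method.
\end{itemize}
The two abstract classification theorems of \cite{M} are neither used nor re-proved.

Several ingredients are borrowed. The resolvent formula \eqref{eq:krein} is of Kre\u{\i}n type, as in \cite{Pos,BCFT}. The hyperbolic substitution of Section \ref{sec:radial} and the homogeneous solution $\sin s_0x$ go back to \cite{MF2}; we follow the computation in \cite{FT} (see also \cite{GME}). The kernel $\sin s_0|x|$ is used in \cite[Lemma 6.4]{M} for smooth data. Weighted Cauchy-Schwarz estimates replace partial waves in the work of Moser and Seiringer on fermions \cite{MS}, and the better behaviour of the charge operator for $\ell\geqslant 1$ is exploited in \cite{MO}. What we add is the solution formula \eqref{eq:solution}, which has the three-body condition built in and makes extension theory unnecessary, and the elementary bound of Lemma \ref{lem:schur}.

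\medskip
\textbf{Notation.} Scalar products and duality pairings are anti-linear in the first entry. The Fourier transform $f\mapsto\widehat f$ is unitary. Without further indication $L^2$ and $H^s$ refer to $\R^3$. The average over rotations is denoted by $P$; it is the orthogonal projection onto radial functions in each $H^s$. On $\R$, $m(D)$ is the Fourier multiplier with symbol $m(s)$. References to \cite{M} are to the arXiv text of June 2020.

\section{Operators of Ter-Martirosyan Skornyakov type}\label{sec:tms}

\subsection{Charges and potentials}

Let $\yy_1,\yy_2\in\R^3$ be the positions of two particles relative to the third, let $\pp_1,\pp_2$ be the conjugate momenta, and put $\pp_3:=-\pp_1-\pp_2$. The bosonic space $\Hb$ consists of the $g\in L^2(\R^6)$ such that $\widehat g$ is invariant under permutations of $\pp_1,\pp_2,\pp_3$. We write $H^s_{\mathrm b}:=\Hb\cap H^s(\R^6)$. The free Hamiltonian
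\[
H_F=-\Delta_{\yy_1}-\Delta_{\yy_2}-\nabla_{\yy_1}\cdot\nabla_{\yy_2},\qquad \cD(H_F)=H^2_{\mathrm b},
\]
multiplies $\widehat g$ by $h(\pp_1,\pp_2):=\pp_1^2+\pp_2^2+\pp_1\cdot\pp_2=\frac12\sum_j\pp_j^2$. The minimal operator $\mathring H$ is its restriction to $\Hb\cap H^2_0(\R^6\setminus\Gamma)$, where $\Gamma:=\{\yy_1=0\}\cup\{\yy_2=0\}\cup\{\yy_1=\yy_2\}$.

For $\lambda>0$ let $\mu(\pp):=(\frac34\pp^2+\lambda)^{1/2}$, so that $\|\mu^s\widehat\xi\|_{L^2}$ is an equivalent norm on $H^s$. One has
\begin{equation}\label{eq:square}
h(\pp,\qq)+\lambda=|\qq+\tfrac12\pp|^2+\mu(\pp)^2,\qquad
\int_{\R^3}\frac{\ud\qq}{(h(\pp,\qq)+\lambda)^2}=\frac{\pi^2}{\mu(\pp)}.
\end{equation}
The potential $u_\xi^\lambda$ of a charge $\xi$, the trace $\tau$, and the charge operator $T_\lambda$ are defined by
\begin{gather}
\widehat{u^\lambda_\xi}(\pp_1,\pp_2):=\frac{\widehat\xi(\pp_1)+\widehat\xi(\pp_2)+\widehat\xi(\pp_3)}{h(\pp_1,\pp_2)+\lambda},
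\qquad
\widehat{\tau\phi}(\pp):=\int_{\R^3}\widehat\phi(\pp,\qq)\,\ud\qq,\label{eq:u}\\
\widehat{T_\lambda\xi}(\pp):=2\pi^2\mu(\pp)\,\widehat\xi(\pp)-2\int_{\R^3}\frac{\widehat\xi(\qq)}{h(\pp,\qq)+\lambda}\,\ud\qq.\label{eq:T}
\end{gather}
Thus $\tau\phi=(2\pi)^{3/2}\phi(\cdot,\mathbf 0)$. By \eqref{eq:square} and the Cauchy-Schwarz inequality, $\xi\mapsto u^\lambda_\xi$ is bounded from $H^{-1/2}$ to $\Hb$, $\tau$ is bounded from $H^2(\R^6)$ to $H^{1/2}$, and the integral in \eqref{eq:T} converges absolutely for $\xi\in L^2$. The three summands of $u_\xi^\lambda$ have the same scalar product with a bosonic function, hence
\begin{equation}\label{eq:dual}
\langle u^\lambda_\xi,(H_F+\lambda)\phi\rangle=3\langle\xi,\tau\phi\rangle\qquad\text{for }\phi\in H^2_{\mathrm b}.
\end{equation}

\begin{lemma}\label{lem:asym}
Let $g=\phi^\lambda+u^\lambda_\xi$ with $\phi^\lambda\in H^2_{\mathrm b}$ and $\xi\in L^2$.
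\begin{itemize}
\item[(i)] For almost every $\pp$, as $R\to+\infty$,
\begin{equation}\label{eq:asym}
\int_{|\qq|<R}\widehat g(\pp,\qq)\,\ud\qq=4\pi R\,\widehat\xi(\pp)+\widehat{\tau\phi^\lambda}(\pp)-\widehat{T_\lambda\xi}(\pp)+o(1).
\end{equation}
\item[(ii)] For every $\lambda>0$ the function $g$ has exactly one such decomposition. The functions $\xi$, $\tau\phi^\lambda-T_\lambda\xi$, and $(H_F+\lambda)\phi^\lambda-\lambda g$ do not depend on $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integral of $(h+\lambda)^{-1}$ over the ball $|\qq+\frac12\pp|<R$ equals
\[
4\pi\big(R-\mu\arctan(R/\mu)\big)=4\pi R-2\pi^2\mu+o(1).
\]
Moving the centre to the origin exchanges two sets of equal volume $O(R^2)$, on which the integrand is $R^{-2}+O(R^{-3})$. So the integral changes by $O(R^{-1})$. This accounts for the term of $\widehat g$ that contains $\widehat\xi(\pp)$. The other terms are integrable in $\qq$, and the substitution $\qq\mapsto-\pp-\qq$ shows that those containing $\widehat\xi(\qq)$ and $\widehat\xi(-\pp-\qq)$ have the same integral.

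(ii) Existence follows from $u_\xi^\lambda-u_\xi^{\lambda'}=(\lambda'-\lambda)(H_F+\lambda')^{-1}u^\lambda_\xi\in H^2_{\mathrm b}$. By \eqref{eq:asym}, $g$ alone determines $\xi$ and $\tau\phi^\lambda-T_\lambda\xi$. The third function has Fourier transform $h\widehat g-\sum_j\widehat\xi(\pp_j)$.
\end{proof}

\subsection{A criterion of self-adjointness}

Given a linear subspace $X\subset L^2$, define
\begin{equation}\label{eq:HX}
\begin{split}
\cD(\sH_X)&:=\big\{g=\phi^\lambda+u_\xi^\lambda\ \big|\ \phi^\lambda\in H^2_{\mathrm b},\ \xi\in X,\ \tau\phi^\lambda=T_\lambda\xi\big\},\\
(\sH_X+\lambda)g&:=(H_F+\lambda)\phi^\lambda.
\end{split}
\end{equation}
By Lemma \ref{lem:asym} this operator is well defined and independent of $\lambda$. It extends $\mathring H$, because $\tau$ vanishes on $\cD(\mathring H)$ by continuity.

\begin{lemma}\label{lem:crit}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] $\ker(\sH_X+\lambda)=\{u_\xi^\lambda\,|\,\xi\in X,\ T_\lambda\xi=0\}$.
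\item[(ii)] Suppose that for every $\eta\in H^{1/2}$ the equation $T_\lambda\xi=\eta$ has exactly one solution $\xi\in X$, and that $\langle\xi,\eta\rangle$ is real. Then $\sH_X$ is self-adjoint, its resolvent set contains $-\lambda$, and its spectrum contains $[0,+\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in\Hb$ the equation $(\sH_X+\lambda)g=f$ means precisely
\begin{equation}\label{eq:krein}
g=(H_F+\lambda)^{-1}f+u_\xi^\lambda,\qquad \xi\in X,\qquad T_\lambda\xi=\eta:=\tau(H_F+\lambda)^{-1}f.
\end{equation}
Taking $f=0$ gives (i). Under the hypothesis of (ii), $\sH_X+\lambda$ is a bijection onto $\Hb$, and by \eqref{eq:dual}
\[
\langle g,f\rangle=\langle(H_F+\lambda)^{-1}f,f\rangle+3\langle\xi,\eta\rangle\in\R.
\]
The map $f\mapsto g$ is therefore symmetric and everywhere defined, hence bounded and self-adjoint. Being injective, it has dense range and a self-adjoint inverse, which is $\sH_X+\lambda$.

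Finally, take $0\neq\psi\in C_0^\infty(\R^6\setminus\Gamma)$ whose support has six disjoint images under the permutations of the particles. For $\mathbf k\in\R^6$, the symmetrisations of $n^{-3}\psi(\yy/n)e^{\ii\mathbf k\cdot\yy}$ lie in $\cD(\mathring H)$ and have constant non-zero norm. The operator $\mathring H-h(\mathbf k)$ maps them to vectors of norm $O(1/n)$. So every value of $h$ is in the spectrum.
\end{proof}

The kernel in \eqref{eq:T} is rotation invariant, so $T_\lambda$ commutes with $P$. We may thus solve $T_\lambda\xi=\eta$ separately for charges with $P\xi=0$ and for radial charges.

\section{Sectors of non-zero angular momentum}

All these sectors are handled by a single estimate. Let $H^s_\perp:=\{\xi\in H^s\,|\,P\xi=0\}$.

\begin{lemma}\label{lem:schur}
For every $\lambda>0$ the form $\langle\zeta,T_\lambda\xi\rangle$ is Hermitian, bounded, and coercive on $H^{1/2}_\perp$. Consequently $T_\lambda$ is a bijection from $H^{1/2}_\perp$ onto $H^{-1/2}_\perp$.
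\end{lemma}

\begin{proof}
If $P\xi=0$, then $\int(\pp^2+\qq^2+\lambda)^{-1}\widehat\xi(\qq)\,\ud\qq=0$. Adding twice this integral to \eqref{eq:T} gives
\begin{gather*}
\widehat{T_\lambda\xi}(\pp)=2\pi^2\mu(\pp)\widehat\xi(\pp)+\int_{\R^3} b(\pp,\qq)\,\widehat\xi(\qq)\,\ud\qq,\\
b(\pp,\qq):=\frac{2\,\pp\cdot\qq}{(\pp^2+\qq^2+\lambda)(h(\pp,\qq)+\lambda)}.
\end{gather*}
The kernel $b$ is real and symmetric. Since $h\geqslant\frac12(\pp^2+\qq^2)$,
\[
\int_{\R^3}|b(\pp,\qq)|\,\frac{\pp^2}{\qq^2}\,\ud\qq
\leqslant8\pi|\pp|^3\int_{-1}^1|t|\,\ud t\int_0^\infty\frac{q\,\ud q}{(\pp^2+q^2)^2}
=4\pi|\pp|\leqslant\frac{8\pi}{\sqrt3}\,\mu(\pp).
\]
Apply the Cauchy-Schwarz inequality to $|\widehat\zeta(\pp)|\,|\pp|/|\qq|$ and $|\widehat\xi(\qq)|\,|\qq|/|\pp|$, with the measure $|b|\,\ud\pp\,\ud\qq$. This yields
\[
\iint|\widehat\zeta(\pp)\,b(\pp,\qq)\,\widehat\xi(\qq)|\,\ud\pp\,\ud\qq
\leqslant\frac{8\pi}{\sqrt3}\,\|\mu^{1/2}\widehat\zeta\|_{L^2}\|\mu^{1/2}\widehat\xi\|_{L^2}.
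\]
As $8\pi/\sqrt3<2\pi^2$, the first claim follows. The second is then the Riesz representation theorem.
\end{proof}

\section{The spherically symmetric sector}\label{sec:radial}

\subsection{A convolution equation on the line}

On radial charges $T_\lambda$ will turn into the operator
\[
\cL\theta:=\theta-k*\theta,\qquad k(x):=\frac{4}{\pi\sqrt3}\log\frac{2\cosh x+1}{2\cosh x-1}.
\]
The kernel $k$ is an even Schwartz function. We use the classical integral \cite[3.983.1]{GR}
\[
\int_\R\frac{e^{-\ii sx}\,\sin v}{\cosh x+\cos v}\,\ud x=2\pi\,\frac{\sinh vs}{\sinh\pi s}\qquad(0<v<\pi).
\]
Integrating it over $|v-\frac\pi2|<\nu$ gives
\begin{equation}\label{eq:table}
\int_\R e^{-\ii sx}\log\frac{\cosh x+\sin\nu}{\cosh x-\sin\nu}\,\ud x=2\pi\,\frac{\sinh\nu s}{s\cosh\frac\pi2s}\qquad(0<\nu\leqslant\tfrac\pi2).
\end{equation}
The case $\nu=\frac\pi6$ shows that
\[
\cL=\gamma(D),\qquad\gamma(s):=1-\frac8{\sqrt3}\,\frac{\sinh\frac\pi6s}{s\cosh\frac\pi2s}.
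\]
The function $\gamma$ is even, tends to $1$ at infinity, and has $\gamma(0)=1-\frac{4\pi}{3\sqrt3}<0$. Moreover $\gamma'(s)>0$ for $s>0$. Indeed, with $t=\frac\pi6s$,
\[
\frac{\ud}{\ud t}\log(1-\gamma)=\coth t-\frac1t-3\tanh3t<0,
\]
because $\coth t-\tanh t=2/\sinh2t<1/t$. Hence $\gamma$ has exactly two real zeros $\pm s_0$, and they are simple ($s_0\approx1.0062$). We can therefore write
\begin{equation}\label{eq:split}
\gamma(s)=(s^2-s_0^2)\,\gamma_+(s),\qquad\frac1{\gamma(s)}=m(s)+\frac{2as_0}{s^2-s_0^2},\qquad a:=\frac1{\gamma'(s_0)}.
\end{equation}
Here $\gamma_+$ is smooth and positive, and is bounded together with its derivatives. The function $m$ is real, even, and bounded.

For $\delta\in\R$ let $Y_\delta$ be the space of odd functions $\theta$ on $\R$ such that
\[
\theta-c\,\sin(s_0x+\delta)\in L^2(\R^+)\qquad\text{for some }c\in\C.
\]

\begin{lemma}\label{lem:line}~
\begin{itemize}
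\item[(i)] The odd solutions of $\cL\theta=0$ in $L^2(\R)+L^\infty(\R)$ are the multiples of $\sin s_0x$. This function belongs to $Y_\delta$ if and only if $\delta\in\pi\Z$.
\item[(ii)] Let $\delta\notin\pi\Z$, and let $\vartheta$ be odd with $\vartheta\cosh x\in L^2(\R)$. Then $\cL\theta=\vartheta$ has exactly one solution in $Y_\delta$, namely
\begin{equation}\label{eq:solution}
\theta=m(D)\vartheta-a\,\sin(s_0|\cdot|)*\vartheta+aJ\cot\delta\,\sin s_0x,
\end{equation}
where $J:=\int_\R\vartheta(y)\sin s_0y\,\ud y$. Moreover, $\langle\theta,\vartheta\rangle$ is real.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\gamma_+$ is smooth and never zero, $\gamma\widehat\theta=0$ is equivalent to $\theta''+s_0^2\theta=0$. The second claim holds because a non-zero periodic function is not in $L^2(\R^+)$.

(ii) Uniqueness follows from (i). As $\vartheta\in L^1(\R)$, the function $w:=-\sin(s_0|\cdot|)*\vartheta$ is bounded and odd, and $-w''-s_0^2w=2s_0\vartheta$. Hence $\cL w=2s_0\gamma_+(D)\vartheta$. By \eqref{eq:split}, the odd function \eqref{eq:solution} satisfies
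\[
\cL\theta=(\gamma m+2as_0\gamma_+)(D)\,\vartheta=\vartheta.
\]
Since $\vartheta$ is odd, $\int_\R\sin(s_0(x-y))\vartheta(y)\,\ud y=-J\cos s_0x$, and so
\begin{equation}\label{eq:w}
w(x)=J\cos s_0x-2\int_x^\infty\sin(s_0(y-x))\,\vartheta(y)\,\ud y.
\end{equation}
The last integral is $O(e^{-x})$, and $m(D)\vartheta\in L^2(\R)$. Therefore
\begin{equation}\label{eq:tail}
\theta-\frac{aJ}{\sin\delta}\,\sin(s_0x+\delta)\in L^2(\R^+),
\end{equation}
that is, $\theta\in Y_\delta$. Finally, each of the three terms in \eqref{eq:solution} has a real pairing with $\vartheta$: the first because $m$ is real, the second because its kernel is real and symmetric, and the third because it gives $a|J|^2\cot\delta$.
\end{proof}

\subsection{Radial charges and the three-body parameter}

For $\beta\in\R$ put $\omega:=\operatorname{arccot}\beta\in(0,\pi)$. We also allow $\beta=\infty$, with $\omega=\operatorname{arccot}\infty:=0$. Define
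\begin{equation}\label{eq:Xbeta}
X_\beta:=H^{1/2}+\C\chi_\beta\subset L^2,\qquad
\widehat{\chi_\beta}(\pp):=\mathbf 1_{\{|\pp|\geqslant1\}}\frac{\sin(s_0\log|\pp|+\omega)}{\pp^2}.
\end{equation}
For finite $\beta$ these are the charges that, up to a remainder in $H^{1/2}$, have the large-momentum form
\[
\widehat\xi(\pp)=c\,\frac{\cos(s_0\log|\pp|)+\beta\sin(s_0\log|\pp|)}{\pp^2}.
\]

Fix $\lambda>0$ and substitute
\[
|\pp|=p=2\sqrt{\lambda/3}\,\sinh x,\qquad\text{so that}\quad\mu=\sqrt\lambda\cosh x,\quad\ud p=\tfrac2{\sqrt3}\,\mu\,\ud x.
\]
To a radial unknown $\xi$ and a radial datum $\eta$ we associate the odd functions given for $x>0$ by
\begin{equation}\label{eq:theta}
\theta(x):=p\,\mu\,\widehat\xi(p),\qquad\vartheta(x):=\frac{p\,\widehat\eta(p)}{2\pi^2}.
\end{equation}

\begin{lemma}\label{lem:dict}
Under the correspondence \eqref{eq:theta} the following hold.
\begin{itemize}
\item[(i)] $\xi\in H^{1/2}$ if and only if $\theta\in L^2(\R)$, and $\eta\in H^{1/2}$ if and only if $\vartheta\cosh x\in L^2(\R)$, with equivalence of norms. Moreover $\langle\xi,\eta\rangle=\frac{8\pi^3}{\sqrt3}\langle\theta,\vartheta\rangle$.
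\item[(ii)] $\xi\in X_\beta$ if and only if $\theta\in Y_\delta$, where
\begin{equation}\label{eq:delta}
\delta=\delta(\beta,\lambda):=\omega+\frac{s_0}2\log\frac\lambda3.
\end{equation}
\item[(iii)] If $\theta\in L^2(\R)+L^\infty(\R)$, then $T_\lambda\xi=\eta$ if and only if $\cL\theta=\vartheta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $4\pi p^2\,\ud p=\frac{8\pi}{\sqrt3}p^2\mu\,\ud x$.

As $x\to+\infty$ one has $\log p=x+\frac12\log\frac\lambda3+O(e^{-2x})$ and $\mu/p=\frac{\sqrt3}2+O(e^{-2x})$. So $\chi_\beta$ corresponds to a bounded function of the form $\frac{\sqrt3}2\sin(s_0x+\delta)+O(e^{-2x})$. Together with (i) this proves (ii).

For (iii), integration over the angles in \eqref{eq:T} gives
\[
\frac{p\,\widehat{T_\lambda\xi}(p)}{2\pi^2}=\theta(x)-\frac2\pi\int_0^\infty q\,\widehat\xi(q)\log\frac{p^2+q^2+pq+\lambda}{p^2+q^2-pq+\lambda}\,\ud q.
\]
With $q=2\sqrt{\lambda/3}\,\sinh y$ one has $q\,\widehat\xi(q)\,\ud q=\frac2{\sqrt3}\theta(y)\,\ud y$ and
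\[
p^2+q^2\pm pq+\lambda=\tfrac\lambda3\big(2\cosh(x+y)\mp1\big)\big(2\cosh(x-y)\pm1\big).
\]
The right-hand side above thus equals $\theta(x)-\int_0^\infty\big(k(x-y)-k(x+y)\big)\theta(y)\,\ud y$. This is $\cL\theta(x)$, because $\theta$ is odd.
\end{proof}

\section{The canonical model and its spectrum}\label{sec:model}

Let $\cD_\beta:=\{\xi\in X_\beta\,|\,T_\lambda\xi\in H^{1/2}\}$. This space does not depend on $\lambda$, by Lemma \ref{lem:asym}(ii) applied to $g=u_\xi^\lambda$.

\begin{theorem}\label{thm:main}
Let $\beta\in\R\cup\{\infty\}$ and $\lambda>0$. Define
\[
\begin{split}
\cD(\sH_{0,\beta})&:=\left\{g=\phi^\lambda+u^\lambda_\xi\ \left|\
\begin{array}{c}\phi^\lambda\in H^2_{\mathrm b},\quad\xi\in\cD_\beta,\\
\phi^\lambda(\cdot,\mathbf 0)=(2\pi)^{-3/2}\,T_\lambda\xi\end{array}\right.\right\},\\
(\sH_{0,\beta}+\lambda)g&:=(H_F+\lambda)\phi^\lambda.
\end{split}
\]
\begin{itemize}
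\item[(i)] For each $\lambda$ the pair $(\phi^\lambda,\xi)$ is determined by $g$. Neither the domain nor the action of $\sH_{0,\beta}$ depends on $\lambda$.
\item[(ii)] $\sH_{0,\beta}$ is a self-adjoint extension of $\mathring H$ in $\Hb$.
\item[(iii)] The boundary condition on $\phi^\lambda$ is an identity in $H^{1/2}$. It is equivalent to each of the following, for almost every $\pp$:
\[
\begin{split}
\int_{\R^3}\widehat{\phi^\lambda}(\pp,\qq)\,\ud\qq&=\widehat{T_\lambda\xi}(\pp),\\
\int_{|\qq|<R}\widehat g(\pp,\qq)\,\ud\qq&=4\pi R\,\widehat\xi(\pp)+o(1)\qquad\text{as }R\to+\infty.
\end{split}
\]
\item[(iv)] $\sH_{0,\beta}$ is unbounded both above and below.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:spec}
The spectrum of $\sH_{0,\beta}$ consists of $[0,+\infty)$ and of the simple eigenvalues
\begin{equation}\label{eq:E}
E_{\beta,n}=-3\,e^{-\frac2{s_0}\operatorname{arccot}\beta}\,e^{\frac{2\pi}{s_0}n},\qquad n\in\Z.
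\end{equation}
The eigenspace of $E_{\beta,n}$ is spanned by $u^\lambda_\xi$, where $\lambda=|E_{\beta,n}|$ and
\begin{equation}\label{eq:ef}
\widehat\xi(\pp)=\frac{\sin\Big(s_0\log\Big(\sqrt{\frac{3\pp^2}{4\lambda}}+\sqrt{\frac{3\pp^2}{4\lambda}+1}\,\Big)\Big)}{|\pp|\sqrt{\frac34\pp^2+\lambda}}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:spec}]
Since $\tau$ takes values in $H^{1/2}$, the operator $\sH_{0,\beta}$ is \eqref{eq:HX} with $X=X_\beta$. So it extends $\mathring H$, and parts (i) and (iii) follow from Lemma \ref{lem:asym}.

The space $X_\beta$ is the $L^2$-orthogonal sum of $H^{1/2}_\perp$ and $PX_\beta$, and the equation $T_\lambda\xi=\eta$ splits accordingly. By \eqref{eq:delta}, $\delta(\beta,\lambda)=n\pi$ exactly when $-\lambda=E_{\beta,n}$.

Suppose first that $-\lambda$ is none of the numbers \eqref{eq:E}, and let $\eta\in H^{1/2}$. Lemma \ref{lem:schur} applies to $(1-P)\eta$, and Lemmas \ref{lem:line}(ii) and \ref{lem:dict} apply to $P\eta$. They show that $T_\lambda\xi=\eta$ has exactly one solution in $X_\beta$, and that $\langle\xi,\eta\rangle$ is real. By Lemma \ref{lem:crit}(ii), $\sH_{0,\beta}$ is self-adjoint, $-\lambda$ is in its resolvent set, and its spectrum contains $[0,+\infty)$.

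Suppose next that $-\lambda=E_{\beta,n}$. By Lemmas \ref{lem:schur}, \ref{lem:line}(i), and \ref{lem:dict}, the kernel of $T_\lambda$ in $X_\beta$ is spanned by the radial charge with $\theta=\sin s_0x$, which is \eqref{eq:ef}. Lemma \ref{lem:crit}(i) then gives the eigenspace. This proves Theorem \ref{thm:spec}, and part (iv) follows.
\end{proof}

\begin{remark}
The Thomas and Efimov effects are the limits $n\to+\infty$ and $n\to-\infty$ in \eqref{eq:E}. Consecutive levels have ratio $e^{2\pi/s_0}$. Each negative number is an eigenvalue for exactly one $\beta\in\R\cup\{\infty\}$.
\end{remark}

\section{Comparison with the extension-theoretic domain}\label{sec:compare}

The proof above is complete. In this Section we check that $\cD_\beta$ is the charge domain of \cite{M}, where it is described indirectly.

\subsection{The auxiliary operator}

The quantity $\|u_\xi^\lambda\|$ is an equivalent norm on $H^{-1/2}$. For the lower bound one argues as in \cite[Appendix B]{CDFMT2}. On the region $|\pp_2|>N\mu(\pp_1)$, with $N$ large, the first summand of $\widehat{u^\lambda_\xi}$ has norm at least $cN^{-1/2}\|\xi\|_{H^{-1/2}}$, and the other two have norm at most $CN^{-3/2}\|\xi\|_{H^{-1/2}}$. Hence
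\[
\langle\zeta,\xi\rangle_W:=\langle u_\zeta^\lambda,u_\xi^\lambda\rangle=\langle\zeta,W_\lambda\xi\rangle
\]
defines an isomorphism $W_\lambda:H^{-1/2}\to H^{1/2}$. By \eqref{eq:square} and \eqref{eq:dual},
\begin{equation}\label{eq:W}
\widehat{W_\lambda\xi}(\pp)=\frac{3\pi^2}{\mu(\pp)}\,\widehat\xi(\pp)+6\int_{\R^3}\frac{\widehat\xi(\qq)}{(h(\pp,\qq)+\lambda)^2}\,\ud\qq.
\end{equation}
The charge domain in \cite{M} is a domain of self-adjointness for $\cA:=3W_\lambda^{-1}T_\lambda$ with respect to $\langle\cdot,\cdot\rangle_W$, chosen in each sector of angular momentum $\ell$.

For $\ell\geqslant1$ it consists of the $\xi\in H^{1/2}$ of that sector with $T_\lambda\xi\in H^{1/2}$, and the sectors are summed in the graph norm. Lemma \ref{lem:schur} gives $\|\xi\|_{H^{1/2}}\leqslant C\|T_\lambda\xi\|_{H^{1/2}}$ with $C$ independent of $\ell$. The sum is therefore $\{\xi\in H^{1/2}_\perp\,|\,T_\lambda\xi\in H^{1/2}\}=(1-P)\cD_\beta$.

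\subsection{The radial charge domain}

For $\ell=0$, \cite{M} starts from the space $\widetilde\cD_0$ of the charges with
\begin{equation}\label{eq:D0}
\theta=\sin(s_0|\cdot|)*\gamma_+(D)^{-1}\varphi,\qquad\varphi\in C_0^\infty(\R)\text{ odd}.
\end{equation}
It then passes to the adjoint of $\cA$ and keeps those $\xi$ whose component $\xi_{\mathrm{sing}}$ in the two von Neumann deficiency spaces satisfies
\begin{equation}\label{eq:sing}
\pp^2\,\widehat{\xi}_{\mathrm{sing}}(\pp)=c\big(\cos(s_0\log|\pp|)+\beta\sin(s_0\log|\pp|)\big)+o(1)\qquad\text{as }|\pp|\to\infty.
\end{equation}
We write the error additively because the leading term has zeros.

Fix $\lambda>0$ and let $\mathfrak h$ be the space $PH^{-1/2}$ with scalar product $\langle\cdot,\cdot\rangle_W$. Let $\cA_\beta$ be $\cA$ on $P\cD_\beta$, and let $\cA_{\min}$ be $\cA$ on $\{\xi\in PH^{1/2}\,|\,T_\lambda\xi\in H^{1/2}\}$. Let $\beta_\lambda$ be the value of $\beta$ for which $\delta(\beta,\lambda)\in\frac\pi2+\pi\Z$.

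\begin{proposition}\label{prop:compare}~
\begin{itemize}
\item[(i)] $\cA_{\min}$ is densely defined, closed, and symmetric in $\mathfrak h$, with deficiency indices $(1,1)$. Its self-adjoint extensions are the $\cA_\beta$, $\beta\in\R\cup\{\infty\}$.
\item[(ii)] For $\beta\in\R$, a charge $\xi\in\cD(\cA_{\min}^*)$ lies in $\cD_\beta$ if and only if \eqref{eq:sing} holds for some $c\in\C$.
\item[(iii)] $\widetilde\cD_0\cap H^{1/2}$ is a core for $\cA_{\min}$, whereas $\widetilde\cD_0$ is a core for $\cA_{\beta_\lambda}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemmas \ref{lem:line} and \ref{lem:dict}, $\cA_{\beta_\lambda}$ has an everywhere defined symmetric inverse $B$, which is therefore bounded. Let $\xi_\circ$ be the charge \eqref{eq:ef}. Then $T_\lambda\xi_\circ=0$ and $\xi_\circ\notin\operatorname{ran}B$. For $f\in\mathfrak h$ and the datum $\eta=\frac13W_\lambda f$, the number $J$ of Lemma \ref{lem:line} is a fixed positive multiple of $\langle\xi_\circ,f\rangle_W$. By \eqref{eq:tail}, the graph of $\cA_{\min}$ is thus $\{(Bf,f)\,|\,f\perp\xi_\circ\}$. It is closed, of codimension one in a self-adjoint graph.

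The adjoint of this graph is $\{(Bf+c\,\xi_\circ,f)\,|\,f\in\mathfrak h,\ c\in\C\}$. This is the graph of an operator, because $B$ is injective and $\xi_\circ\notin\operatorname{ran}B$. So $\cA_{\min}$ is densely defined, with indices $(1,1)$. By Lemma \ref{lem:line}(i), $\cA_{\min}^*$ extends every $\cA_\beta$.

A self-adjoint extension is obtained by adjoining one vector $\xi=Bf+c\,\xi_\circ\notin\cD(\cA_{\min})$ for which $\langle\xi,f\rangle_W$ is real, that is, $\overline cJ\in\R$. For such a vector $\theta$ equals
\[
\theta_\infty:=aJ\cos s_0x+c\sin s_0x
\]
modulo $L^2(\R^+)$. So $\overline cJ\in\R$ says exactly that $\theta\in Y_\delta$ for some real $\delta$. By \eqref{eq:delta}, the classes of $\delta$ modulo $\pi$ correspond bijectively to $\beta\in\R\cup\{\infty\}$.

(ii) Let $\cA_{\min}^*\xi=z\xi$. Then $\xi\in L^2$, so the integral in \eqref{eq:W} is $O(\mu^{-5/2})$ by the Cauchy-Schwarz inequality. The equation $3T_\lambda\xi=zW_\lambda\xi$ becomes
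\[
\Big(1-\frac z{2\mu^2}\Big)\theta=k*\theta+o(1)\qquad\text{as }x\to+\infty.
\]
Now $k*\theta_\infty=\theta_\infty$. Also $k*(\theta-\theta_\infty)\to0$ at $+\infty$, since $\theta-\theta_\infty$ is the sum of an $L^2$-function and a bounded function supported in $\R^-$. Hence $\theta=\theta_\infty+o(1)$. By linearity, the pointwise asymptotics of any $\xi_{\mathrm{sing}}$ agree with its asymptotics modulo $H^{1/2}$. The claim follows, because $\xi-\xi_{\mathrm{sing}}\in\cD(\cA_{\min})\subset H^{1/2}$.

(iii) The function $\gamma_+(D)^{-1}\varphi$ is odd and of Schwartz class. The computation made for $w$ in Lemma \ref{lem:line}, including \eqref{eq:w}, shows that \eqref{eq:D0} lies in $Y_{\pi/2}$ and solves $\cL\theta=-2s_0\varphi$. Thus $\widetilde\cD_0=B\mathcal C$, where $\mathcal C$ consists of the $f$ whose datum $\vartheta$ is smooth with compact support. By Lemma \ref{lem:dict}(i), $\mathcal C$ is dense in $\mathfrak h$, so $B\mathcal C$ is a core for $B^{-1}$. Likewise $\mathcal C\cap\xi_\circ^\perp$ is dense in the hyperplane $\xi_\circ^\perp$, so $\widetilde\cD_0\cap H^{1/2}=B(\mathcal C\cap\xi_\circ^\perp)$ is a core for $\cA_{\min}$.
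\end{proof}

\begin{remark}
Lemmas 6.5(iv) and 6.11 of \cite{M} assert that $\widetilde\cD_0\cap H^{1/2}=\{0\}$ and that $\cA$ has deficiency indices $(1,1)$ on $\widetilde\cD_0$. Part (iii) shows that neither holds as written. The operator $\cA$ is essentially self-adjoint on $\widetilde\cD_0$, so a literal reading leaves no singular component and no dependence on $\beta$. The remedy is to start from $\widetilde\cD_0\cap H^{1/2}$, that is, to add the condition $\widehat\varphi(s_0)=0$ in \eqref{eq:D0}. With this one change the prescription of \cite{M} produces exactly $\cD_\beta$, and Theorems \ref{thm:main} and \ref{thm:spec} establish every assertion of \cite[Theorems 7.1 and 7.4]{M}.
\end{remark}

\section{The regularised model}

Following \cite{MF1} and \cite[Section 9]{M}, for $\sigma>0$ put
\[
(K_\sigma\xi)(\yy):=\frac{\sigma_0+\sigma}{|\yy|}\,(P\xi)(\yy),\qquad\sigma_0:=\frac{8\pi^2}3-2\pi\sqrt3.
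\]
Let $\sH_\sigma$ be defined by \eqref{eq:HX} with $X=H^{1/2}$ and with the boundary condition $\tau\phi^\lambda=(T_\lambda+K_\sigma)\xi$. By Lemma \ref{lem:asym} this extension of $\mathring H$ is independent of $\lambda$, and its boundary condition says that the constant term in \eqref{eq:asym} is $\widehat{K_\sigma\xi}(\pp)$.

\begin{theorem}\label{thm:reg}
$\sH_\sigma$ is self-adjoint, with spectrum $[0,+\infty)$. The quadratic form of $\sH_\sigma+\lambda$ is
\[
Q[\phi+u^\lambda_\xi]=\|(H_F+\lambda)^{1/2}\phi\|^2+3\langle\xi,(T_\lambda+K_\sigma)\xi\rangle,\qquad\phi\in H^1_{\mathrm b},\quad\xi\in H^{1/2}.
\]
\end{theorem}

\begin{proof}
In momentum space $|\yy|^{-1}$ has kernel $(2\pi^2|\pp-\qq|^2)^{-1}$. As in \cite{FT,M}, we integrate over the angles and use $\frac{p+q}{|p-q|}=|\coth\frac{x-y}2|/\coth\frac{x+y}2$. This shows that, on radial charges, $K_\sigma$ adds to $\cL$ the convolution with $\frac{\sigma_0+\sigma}{\pi^3\sqrt3}\log|\coth\frac x2|$. By \eqref{eq:table} with $\nu=\frac\pi2$, the resulting symbol $\gamma_\sigma$ satisfies, with $t=\frac\pi2s$,
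\[
\tfrac{2\sqrt3}\pi\,t\cosh t\;\gamma_\sigma(s)=\tfrac{2\sqrt3}\pi(t\cosh t-\sinh t)+\tfrac83\big(\sinh t-3\sinh\tfrac t3\big)+\tfrac\sigma{\pi^2}\sinh t.
\]
Both brackets are non-negative for $t\geqslant0$. So $\gamma_\sigma$ is even, continuous, and strictly positive, and it tends to $1$ at infinity. Together with Lemmas \ref{lem:schur} and \ref{lem:dict}(i), this makes the form of $T_\lambda+K_\sigma$ Hermitian, bounded, and coercive on $H^{1/2}$ for every $\lambda>0$. Hence $T_\lambda+K_\sigma$ maps $H^{1/2}$ bijectively onto $H^{-1/2}$. The proof of Lemma \ref{lem:crit} applies unchanged and gives the first claim.

Next, $\xi\in H^{1/2}$ and $u^\lambda_\xi\in H^1_{\mathrm b}$ force $\xi=0$. Indeed, on each region $|\pp_1|\leqslant N$ the last two summands of $(h+\lambda)^{1/2}\widehat{u^\lambda_\xi}$ are square integrable, while $\int(h+\lambda)^{-1}\ud\pp_2=\infty$. So $Q$ is well defined. It is closed, because $Q^{1/2}$ is equivalent to the norm of $H^1_{\mathrm b}\oplus H^{1/2}$, which controls the norm of $\Hb$. By \eqref{eq:dual}, $Q[g',g]=\langle g',(\sH_\sigma+\lambda)g\rangle$ for all $g\in\cD(\sH_\sigma)$ and all $g'$ in the domain of $Q$. The self-adjoint operator associated with $Q$ thus extends $\sH_\sigma+\lambda$, and so equals it.
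\end{proof}

\end{document}
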